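# Sharp singular limits of the Evans function for periodic pulse patterns

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study stationary periodic pulse patterns of

$$u_t=D_1u_{yy}-\varepsilon^{-1}F(u,v,\varepsilon),\qquad v_t=\varepsilon^2D_2v_{yy}-G(u,v,\varepsilon),\qquad u\in\mathbb R^m,\ v\in\mathbb R^n,\tag{1}$$

where $D_1,D_2$ are positive diagonal matrices. In the notation of [1], $F=\varepsilon H_1+H_2$.

**Known results.** De Rijk, Doelman and Rademacher [1, Theorems 3.10, 3.11] proved that the spectrum in a half-plane converges, with multiplicities, to the zeros of a product of a fast and a slow Evans function. They assume one pulse per period, $G(u,0,\varepsilon)=0$, and positive definiteness of $\operatorname{Re}G_v(u,0,0)$. Their error estimates have unspecified exponents and are stated away from the zeros of the fast factor. They leave open an overall convergence rate [1, Remark 6.21] and the case $G(u,0,\varepsilon)\ne0$ [1, Remark 2.6].

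De Rijk [2, 3] later found the leading term $\varepsilon^2\lambda_0(\nu)$ of the spectral curve through the origin. That result concerns reflection-symmetric patterns with one pulse per period and nonresonant Floquet multipliers, meaning those where the slow factor is nonzero at $\lambda=0$. Breaking the symmetry is listed as future work in [3, §7.1]. These are the strongest general results I know of. For Gierer–Meinhardt systems, small eigenvalues were computed in [4, 5, 6].

**New results.** We allow any number of pulses per period and any normally hyperbolic background $v=g(u,\varepsilon)$.

1. Under an algebraic condition (C), automatic in [1], an explicitly normalized Evans function converges with error $O(\varepsilon)$, uniformly through zero–pole cancellations (Theorem 1). Eigenvalues converge at rate $\varepsilon^{1/k}$ to a $k$-fold zero. Both rates are optimal.
2. When (C) fails, there is an explicit region in which the slow factor disappears and no cancellation occurs (Theorem 2).
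3. We expand the Evans function near the origin uniformly in the Floquet multiplier, without symmetry or nonresonance assumptions (Theorem 3). This gives a stability criterion for multi-pulse patterns and a normal form at resonance.

The use of exterior powers goes back to [7]. Rescaled periodic Evans functions appear in the large-period theory [9]. The reduction in §6 is a Grushin problem in the sense of [12].

## 2. Setting and results

Let $F,G$ be $C^3$. Put $x=y/\varepsilon$ and $\langle x\rangle=1+|x|$. Primes on functions of space denote $x$-derivatives. The letter $\vartheta$ denotes a positive decay rate, independent of $\varepsilon$, which may be decreased finitely often.

### Standing hypotheses

**(H)** There is a $C^3$ function $g(u,\varepsilon)$, defined for $u$ in an open set, with
$$G(u,g(u,\varepsilon),\varepsilon)=0,\qquad F(u,g(u,0),0)=0.$$
The matrix $D_2^{-1}G_v(u,g(u,0),0)$ has no eigenvalue in $(-\infty,0]$.

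Set $h(u)=\partial_\varepsilon[F(u,g(u,\varepsilon),\varepsilon)]_{\varepsilon=0}$. A *singular pattern* consists of the following data, $N$-periodic in $j\in\mathbb Z$:

- points $u_j$ and pulses $v_j$, that is, nonconstant solutions of $D_2v''=G(u_j,v,0)$ homoclinic to $g(u_j,0)$;
- solutions $u^j:[0,\ell_j]\to\mathbb R^m$ of $D_1u_{yy}=h(u)$ from $u_{j-1}$ to $u_j$, with $\ell_j>0$.

Let $u_s$ be the concatenation of the $u^j$, with junctions $y_j$, period $\ell$ and range $\mathcal K$.

**(P)** For small $\varepsilon$ there is a stationary solution $(U,V)$, with values in a fixed compact subset of the domain, and there are points $x_j$ with $\varepsilon(x_j-x_{j-1})=\ell_j+O(\varepsilon)$. The solution has period $T=x_{j+N}-x_j$. For some vectors $s_j$,
$$(U,U_y,V,V')(x_j)=(u_j,s_j,v_j(0),v_j'(0))+O(\varepsilon).$$
With $\rho(x)=\exp(-\vartheta\min_j|x-x_j|)$, we have on $[x_{j-1},x_j]$
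$$(U,U_y,V,V')(x)=\big(u^j,u^j_y,g(u^j,0),0\big)(\varepsilon(x-x_{j-1}))+O(\varepsilon+\rho).$$

This is the $N$-pulse version of hypothesis (S3) of [1]. The remark ending §4 makes the comparison exact.

### Evans functions

Write $(a,b,c,d)=(F_u,F_v,G_u,G_v)$. A subscript $\varepsilon$ means evaluation at $(U,V,\varepsilon)$, a subscript $j$ at $(u_j,v_j(x),0)$, and a bar at $(u,g(u,\varepsilon),\varepsilon)$. The eigenvalue problem is

$$u'=\varepsilon D_1^{-1}p,\quad p'=(\varepsilon\lambda+a_\varepsilon)u+b_\varepsilon v,\quad v'=D_2^{-1}q,\quad q'=c_\varepsilon u+(d_\varepsilon+\lambda)v.\tag{2}$$

Let $M_\varepsilon(\lambda)$ be its monodromy matrix and put $E_\varepsilon(\lambda,\gamma)=\det(M_\varepsilon(\lambda)-\gamma)$. Since (2) is trace free, this is the Evans function of [1]. For $|\gamma|=1$ its zeros are the *$\gamma$-eigenvalues*: the eigenvalues, with algebraic multiplicity, on functions satisfying $f(x+T)=\gamma f(x)$. Their union over $|\gamma|=1$ is the spectrum [8].

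Let $\Omega$ be the set of $\lambda$ such that $D_2^{-1}(\bar d(u,0)+\lambda)$ has no eigenvalue in $(-\infty,0]$ for any $u\in\mathcal K$. Using the principal square root, define
$$S=\big(D_2^{-1}(\bar d+\lambda)\big)^{1/2},\qquad K=-(\bar d+\lambda)^{-1}\bar c,\qquad \kappa=\bar a+\bar bK.$$
These depend on $(u,\lambda,\varepsilon)$. Along the pattern we take $u=U(x)$, and $S_j,K_j$ are the values at $u=u_j$, $\varepsilon=0$.

Differentiating (H) gives $K=g_u$ at $\lambda=0$, and
$$\kappa(u,\lambda,0)=-\lambda\,\bar b(\bar d+\lambda)^{-1}g_u .\tag{3}$$
Thus $\kappa$ vanishes identically at $\varepsilon=0$ exactly when the following holds.

**(C)** $\bar b\,\bar d^{\,k}g_u=0$ for $0\le k<n$, $\varepsilon=0$ and $u$ near $\mathcal K$.

For example, (C) holds if $g(\cdot,0)$ is constant, or if $F_v$ vanishes on the background.

*Fast factors.* Let $L_j=D_2\partial_x^2-d_j$, and let $\mathbf e$ be the wedge product of the columns of $\binom{I}{D_2S_j}$. The system for $(v,D_2v')$ given by $L_jv=\lambda v$ induces an equation on $\Lambda^n\mathbb C^{2n}$. This has a unique solution $\phi$ with $e^{-x\operatorname{tr}S_j}\phi\to\mathbf e$ at $-\infty$. Define $t_j(\lambda)$ by $e^{-x\operatorname{tr}S_j}\phi\to t_j(\lambda)\mathbf e$ at $+\infty$.

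This is the usual Evans function of $L_j$. Its zeros are the eigenvalues of $L_j$, with algebraic multiplicity [7]. We work only in components of $\Omega$ on which no $t_j$ vanishes identically. The component containing large positive $\lambda$ is one of them.

*Slow factor.* Assume (C) and put $Q(u,\lambda)=\partial_\varepsilon\kappa(u,\lambda,0)$, so that $Q(\cdot,0)=Dh$. Let $\Phi_j(\lambda)$ propagate $(u,D_1u_y)$ from $y_{j-1}$ to $y_j$ under
$$D_1u_{yy}=(\lambda+Q(u_s,\lambda))u.\tag{4}$$
If $t_j(\lambda)\ne0$, let $W_j$ be the bounded solution of $(L_j-\lambda)W_j=c_j$, and set
$$J_j(\lambda)=\int_{\mathbb R}(a_j+b_jW_j)\,dx,\qquad \Upsilon_j=\begin{pmatrix}I&0\\J_j&I\end{pmatrix}.$$
The integral converges by (C), because $W_j\to K_j$ exponentially. Define
$$E_s=\det(\Upsilon_N\Phi_N\cdots\Upsilon_1\Phi_1-\gamma),\qquad E_0=(-\gamma)^n\,t_1\cdots t_N\,E_s .$$
In the setting of [1], $E_0$ is their reduced Evans function, up to a nonvanishing analytic factor.

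### The singular limit

**Theorem 1.** *Assume (C). Then $E_0$ extends analytically across the zeros of the $t_j$. Uniformly on compact subsets of $\Omega\times\mathbb C$,*
$$\widetilde E_\varepsilon:=e^{-\Theta_\varepsilon}E_\varepsilon=E_0+O(\varepsilon),\qquad \Theta_\varepsilon(\lambda)=\int_0^T\operatorname{tr}\Big(S-\frac\varepsilon2KD_1^{-1}\bar bS^{-1}\Big)dx .$$
*There is also $R_0$, independent of $\varepsilon$, such that no spectrum lies in $\{|\lambda|\ge R_0,\ |\arg\lambda|\le3\pi/4\}$.*

**Corollary 1.** *Assume (C). Let $\mathcal O$ be open with compact closure in $\Omega$, and let $\Gamma\subset S^1$ be compact. Suppose $E_0\neq0$ on $\partial\mathcal O\times\Gamma$, and that the zeros of $E_0(\cdot,\gamma)$ in $\mathcal O$ have multiplicity at most $k$ for $\gamma\in\Gamma$.*

*Then, for small $\varepsilon$ and all $\gamma\in\Gamma$, these zeros can be paired with the $\gamma$-eigenvalues in $\mathcal O$, counting multiplicity, so that paired points differ by at most $C\varepsilon^{1/k}$. The exponent is optimal for every $k$.*

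Let $\Omega'$ be the set of $\lambda\in\Omega$ such that $D_1^{-1}\kappa(u,\lambda,0)$ has no eigenvalue in $(-\infty,0]$ for any $u\in\mathcal K$. This set can be nonempty only if (C) fails.

**Theorem 2.** *There are analytic functions $\Theta^*_\varepsilon$ such that, uniformly on compact subsets of $\Omega'\times\mathbb C$,*
$$e^{-\Theta^*_\varepsilon(\lambda)}E_\varepsilon(\lambda,\gamma)=(-\gamma)^{m+n}\,t_1(\lambda)\cdots t_N(\lambda)+O(\sqrt\varepsilon).$$
*In particular, if $m=n=1$ and $\bar b\,g_u<0$ on $\mathcal K$ at $\varepsilon=0$, the pattern is spectrally unstable for all small $\varepsilon$.*

When (C) fails, we make no claim outside $\Omega'$.

### The spectrum near the origin

In this subsection assume (C) and that $0$ is a simple zero of each $t_j$. Then $J_j$ is analytic at $0$, by (14) below.

Write $\langle f_1,f_2\rangle=\int f_1^{\mathsf T}f_2\,dx$. Let $\psi_j$ span the kernel of the transpose of $L_j$, with $\langle\psi_j,v_j'\rangle=1$. Put $\mathfrak m_j=\langle\psi_j,c_j\rangle$.

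If $v_j$ is even, then $\psi_j$ is odd, $\mathfrak m_j=0$, and $L_j$ is invertible on even functions. The implicit function theorem then gives even pulses $v_j(\cdot;u)$ for $u$ near $u_j$. Their normalized adjoint eigenfunctions $\psi_j(\cdot;u)$ are odd and $C^1$ in $u$ in exponentially weighted norms. Define the row vector
$$\omega_j(u)=\int_{\mathbb R}x\,\psi_j(x;u)^{\mathsf T}G_u(u,v_j(x;u),0)\,dx .$$

Let $\gamma\neq0$, $E_s(0,\gamma)\ne0$ and $\alpha\in\mathbb C^N$. There is a unique piecewise solution $u^o$ of (4) at $\lambda=0$ with $u^o(y+\ell)=\gamma u^o(y)$ and the following property. At $y_j$, $1\le j\le N$, the function $u^o-\alpha_j\partial_yu_s$ is continuous, with value $\xi_j$, and its slope jumps by $D_1^{-1}J_j(0)\xi_j$. Let $\eta_j$ be the mean of its two one-sided slopes.

Define an exponent $\sigma$ and an $N\times N$ matrix $\mathcal M(\gamma)$ as follows.

- If every $v_j$ is even, set $\sigma=2$ and $(\mathcal M\alpha)_j=-\omega_j(u_j)\eta_j-\big(D\omega_j(u_j)[\xi_j]\big)s_j$.
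- Otherwise set $\sigma=1$ and $(\mathcal M\alpha)_j=-\mathfrak m_j\xi_j$.

The pattern itself need not be symmetric in either case. Put $t_*=\prod_j\partial_\lambda t_j(0)$, and define $q_k$ by
$$E_s(0,\gamma)\det(\mu-\mathcal M(\gamma))=\sum_{k=0}^Nq_k(\gamma)\mu^{N-k}.$$

**Theorem 3.** *The functions $\gamma^nq_k(\gamma)$ are polynomials. For some $r>0$, uniformly for $|\lambda|\le r$ and bounded $\gamma$, including the zeros of $E_s(0,\cdot)$,*
$$\widetilde E_\varepsilon(\lambda,\gamma)=E_0(\lambda,\gamma)+(-\gamma)^nt_*\sum_{k=1}^Nq_k(\gamma)\,\varepsilon^{\sigma k}\lambda^{N-k}+O\big(\varepsilon(|\lambda|+\varepsilon^\sigma)^N\big).$$

**Corollary 2 (stability).** *Suppose $\Omega$ contains $\{\operatorname{Re}\lambda\ge0\}$ and $\lambda^{-N}E_0\ne0$ there for $|\gamma|=1$. If some $\mathcal M(\gamma)$ with $|\gamma|=1$ has an eigenvalue of positive real part, the pattern is spectrally unstable for small $\varepsilon$.*

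*Suppose instead that all eigenvalues of all these matrices have negative real part, except for a simple eigenvalue $0$ of $\mathcal M(1)$. Suppose its branch $\mu_0(\nu)$, $\gamma=e^{i\nu}$, satisfies $\operatorname{Re}\partial_\nu^2\mu_0(0)<0$. Then, for small $\varepsilon$, all $\gamma$-eigenvalues have negative real part, except for a simple $1$-eigenvalue $0$. Its branch satisfies $\operatorname{Re}\lambda\le-C^{-1}\varepsilon^\sigma\nu^2$ for small $\nu$.*

**Corollary 3 (resonance).** *Let $N=1$ and let the pattern be even about $x_0$. Let $\gamma_*\in S^1$ be a simple root of $E_s(0,\cdot)$. There is $\gamma_\varepsilon=\gamma_*+O(\varepsilon)$ on $S^1$ such that, for bounded $\mu,s$,*
$$\frac{\widetilde E_\varepsilon(\varepsilon\mu,\gamma_\varepsilon e^{i\varepsilon s})}{\varepsilon^2(-\gamma_*)^nt_*}=\partial_\lambda E_s(0,\gamma_*)\,\mu^2+i\gamma_*\partial_\gamma E_s(0,\gamma_*)\,s\mu+q_1(\gamma_*)+O(\varepsilon).$$

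So if the first and last coefficients are nonzero, the two small eigenvalues at resonance have exact order $\varepsilon$, rather than $\varepsilon^2$.

## 3. The profile

We use two standard facts [10, Propositions 5.1, 6.1]. A bounded coefficient matrix with spectrum uniformly away from the imaginary axis, and with sufficiently small derivative, generates an exponential dichotomy. The constants are uniform, and the stable dimension is that of the frozen matrices. Dichotomies persist under uniformly small perturbations.

The *cell* $I_j$ is the interval between the two midpoints adjacent to $x_j$. On $I_j$ we move the origin to $x_j$.

In the proofs, $u^j$ runs for the true length $\varepsilon(x_j-x_{j-1})$, and $y_j=\varepsilon x_j$. This changes $\mathcal M(\gamma)$ by $O(\varepsilon)$ at each fixed nonresonant $\gamma$. It changes $E_0$ by $O(\varepsilon)$ locally uniformly, as (11) will show.

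**Lemma 1.** *Put $w=V-g(U,\varepsilon)$ and $w_j=v_j-g(u_j,0)$. On $I_j$,*
$$U'=O(\varepsilon),\qquad |U''|+|w-w_j|+|w'-w_j'|=O(\varepsilon^2+\varepsilon\rho).$$
*For every $C^2$ function $f$,*
$$f(U,V,\varepsilon)-f(U,g(U,\varepsilon),\varepsilon)=f(u_j,v_j,0)-f(u_j,g(u_j,0),0)+O(\varepsilon^2+\varepsilon\rho).\tag{5}$$

An error $O(\varepsilon^2+\varepsilon\rho)$ has norm $O(\varepsilon)$ in $L^1(dx)$ over a period.

*Proof.* By (P), $U'=O(\varepsilon)$, so $U$ stays within $o(1)$ of $\mathcal K$. Also $w=O(\varepsilon+\rho)$, so (H) gives $D_1U''=\varepsilon F=O(\varepsilon^2+\varepsilon\rho)$.

The function $\tilde f(u,w,\varepsilon)=f(u,g+w,\varepsilon)-f(u,g,\varepsilon)$ vanishes at $w=0$. Hence
$$\tilde f(U,w_j,\varepsilon)-\tilde f(u_j,w_j,0)=O(|w_j|\,\varepsilon\langle x\rangle)=O(\varepsilon\rho).\tag{6}$$
Let $e=w-\sum_iw_i(\cdot-x_i)$. Using (6) for $G$, and $(g(U,\varepsilon))''=O(\varepsilon^2+\varepsilon\rho)$, we obtain
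$$D_2e''=\big(\bar d+O(\varepsilon+\rho)\big)e+O(\varepsilon^2+\varepsilon\rho).$$

By Gronwall's inequality, $(e,e')=O(\varepsilon)$ within any fixed distance $X_0$ of the points $x_j$. For large $X_0$, the homogeneous equation has a uniform dichotomy on $[x_{j-1}+X_0,x_j-X_0]$. Apply variation of constants, taking the stable part from the left endpoint and the unstable part from the right. This gives $(e,e')=O(\varepsilon^2+\varepsilon\rho)$. Together with (6), it also gives (5). ∎

## 4. Convergence of the Evans function

On the exterior algebra, removing the dominant growth rate leaves a system that is bounded in forward time. A pulse is an integrable perturbation of that system. So the estimates never require $L_j-\lambda$ to be invertible.

**Lemma 2.** *Let $\delta=\varepsilon$ or $\sqrt\varepsilon$, and let $L_\pm$ be comparable to $1/\varepsilon$. On $[-L_-,L_+]$, let $Y(x,s)$ be the evolution of*
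$$Y'=(\mathcal D+\varepsilon\mathcal B+\mathcal C+\mathcal E)Y.$$
*Let $\Pi$ be a constant projection and $\mathcal D_0$ a constant matrix with $\mathcal D_0\Pi=0$. Assume:*

1. *$\mathcal D\Pi=\Pi\mathcal D=0$, and the evolution $Y_0$ of $\mathcal D$ equals $\Pi+O(e^{-\vartheta(\varepsilon/\delta)(x-s)})$ for $x\ge s$.*
2. *$\mathcal D-\mathcal D_0=O(\delta\langle x\rangle)$, $\mathcal B=O(1)$, $\mathcal C=O(e^{-\vartheta|x|})$ and $\|\mathcal E\|_{L^1}\le1$.*
3. *Some solution of $\mathcal Y'=(\mathcal D_0+\mathcal C)\mathcal Y$ equals $\mathcal Y_\pm+O(e^{-\vartheta|x|})$ for $\pm x\ge0$, where $\mathcal Y_-=\Pi$ and $\mathcal Y_+=\Pi\mathcal Y_+$.*

*If $\Psi$ is the evolution of $\varepsilon\Pi\mathcal B\Pi$, then*
$$Y(L_+,-L_-)=\Psi(L_+,0)\,\mathcal Y_+\,\Psi(0,-L_-)\Pi+O(\delta+\|\mathcal E\|_{L^1}).$$

*Proof.* We have
$$Y(x,s)=Y_0(x,s)+\int_s^xY(x,z)(\varepsilon\mathcal B+\mathcal C+\mathcal E)(z)Y_0(z,s)\,dz.$$
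The perturbation is bounded in $L^1$, so $Y(x,s)=O(1)$ for $x\ge s$. Multiply on the right by $I-\Pi$ and use the decay of $Y_0(I-\Pi)$. This gives
$$\|Y(L_+,-L_-)(I-\Pi)\|\le C(\delta+\|\mathcal E\|_{L^1}),\qquad\int_{-L_-}^{L_+}\|Y(L_+,s)(I-\Pi)\|\,ds\le C\delta/\varepsilon.\tag{7}$$

Put $P=\Psi(0,-L_-)\Pi$. For $\pm x>0$ define
$$Z=\Psi(x,0)\mathcal Y_\pm P,\qquad \widetilde Y=Z+(\mathcal Y-\mathcal Y_\pm)P.$$
Then $Z=\Pi Z$, and $\widetilde Y$ is continuous at $0$. Up to exponentially small terms, $\widetilde Y(-L_-)=\Pi$ and $\widetilde Y(L_+)$ is the asserted main term. The residual of $\widetilde Y$ in the equation is
$$-\varepsilon(I-\Pi)\mathcal BZ+(\mathcal D_0-\mathcal D-\varepsilon\mathcal B)(\mathcal Y-\mathcal Y_\pm)P-\mathcal C(Z-\mathcal Y_\pm P)-\mathcal E\widetilde Y .$$

By (7), the first term contributes $O(\delta)$ in the variation of constants formula. The others have $L^1$ norm $O(\delta+\|\mathcal E\|_{L^1})$, since $Z-\mathcal Y_\pm P=O(\varepsilon|x|)$. This proves the claim on the range of $\Pi$. The first bound in (7) proves it on the kernel. ∎

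### Proof of the limit in Theorem 1

**Step 1: coordinates.** Put $R=\bar b(\bar d+\lambda)^{-1}$, $\hat v=v-Ku$ and $\hat p=p-Rq$. If the coefficients of (2) are replaced by their barred versions, the system becomes
$$\begin{aligned}u'&=\varepsilon D_1^{-1}(\hat p+Rq),&\hat p'&=(\varepsilon\lambda+\kappa)u-R'q,\\ \hat v'&=D_2^{-1}q-K'u-\varepsilon KD_1^{-1}(\hat p+Rq),&q'&=(\bar d+\lambda)\hat v.\end{aligned}\tag{8}$$
Here $K',R',S'=O(\varepsilon)$. By (C), $\kappa=\varepsilon Q(u_s,\lambda)+O(\varepsilon^2+\varepsilon\rho)$.

Next set $\hat v=z_++z_-$ and $q=D_2S(z_+-z_-)$. The coordinates $Z=((u,\hat p),z_+,z_-)$ split phase space as $E^c\oplus E^+\oplus E^-$. The coordinate change is $T$-periodic. On $I_j$ it differs from its value at $(u_j,0)$ by $O(\varepsilon\langle x\rangle)$.

Restore the true coefficients using (5). On $I_j$, system (2) becomes
$$Z'=\big(\operatorname{diag}(0,S,-S)+\varepsilon B+C_j+O(\varepsilon^2+\varepsilon\rho)\big)Z.\tag{9}$$
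The matrix $B$ is bounded, and its block $B_{cc}$ is the first-order matrix of (4). Since $RD_2S=\bar bS^{-1}$,
$$\varepsilon B_{++}=-\tfrac12S^{-1}S'-\tfrac\varepsilon2KD_1^{-1}\bar bS^{-1}.$$
The term $\operatorname{tr}S^{-1}S'=(\operatorname{tr}\log S)'$ integrates to zero over a period. Hence $\int_0^T\operatorname{tr}(S+\varepsilon B_{++})=\Theta_\varepsilon$.

The matrix $C_j$ is independent of $\varepsilon$ and decays exponentially. In the frozen coordinates, $\operatorname{diag}(0,S_j,-S_j)+C_j$ is the *layer system*
$$u'=0,\qquad p'=a_ju+b_jv,\qquad (L_j-\lambda)v=c_ju .$$

**Step 2: exterior algebra.** Let $d\Lambda(A)$ be the derivation induced by a matrix $A$ on $\Lambda(E^c\oplus E^+\oplus E^-)$. Lift (9) to this algebra and subtract the scalar $\operatorname{tr}(S+\varepsilon B_{++})$. The result has the form in Lemma 2, with $\delta=\varepsilon$, $\|\mathcal E\|_{L^1}=O(\varepsilon)$ and
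$$\mathcal D=d\Lambda\operatorname{diag}(0,S,-S)-\operatorname{tr}S,\qquad\mathcal B=d\Lambda(B)-\operatorname{tr}B_{++},\qquad\mathcal C=d\Lambda(C_j).$$
Let $\mathcal D_0$ be $\mathcal D$ with $S_j$ in place of $S$.

In these coordinates $\mathbf e$ is the standard generator of $\Lambda^nE^+$. Let $\Pi$ be the coordinate projection onto $\mathbf e\wedge\Lambda E^c$, which we identify with $\Lambda E^c$. Then $\mathcal D\Pi=\Pi\mathcal D=0$, and $\Pi\mathcal B\Pi$ acts on this space as $d\Lambda(B_{cc})$.

On $\ker\Pi$, each eigenvalue of $\mathcal D$ is minus a nonempty sum of eigenvalues of $S$. Since $\mathcal D'=O(\varepsilon)$, assumption 1 of Lemma 2 follows. Assumption 2 is immediate.

For assumption 3, solve the Volterra equation
$$\mathcal Y(x)=\Pi+\int_{-\infty}^xe^{\mathcal D_0(x-s)}\mathcal C(s)\mathcal Y(s)\,ds .$$
We have $e^{\mathcal D_0x}=\Pi+O(e^{-\vartheta x})$ for $x\geq0$. So the solution is bounded and analytic in $\lambda$. It converges exponentially to $\Pi$ at $-\infty$, and to an analytic matrix $\Sigma_j=\Pi\Sigma_j\Pi$ at $+\infty$. The forward evolution of $\mathcal D_0+\mathcal C$ is bounded, so a solution is determined by its limit at $-\infty$.

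**Step 3: the transfer matrix.** We claim that, when $t_j(\lambda)\neq0$,
$$\Sigma_j=t_j\,\Lambda\Upsilon_j\quad\text{on }\Lambda E^c.\tag{10}$$

The solution $\mathcal Y\mathbf e$ has degree $n$, so its limit at $+\infty$ is a multiple of $\mathbf e$. It lies in the $n$th exterior power of the invariant subspace $\{u=0\}$. On that subspace, projection onto $(z_+,z_-)$ maps the layer system to $L_jv=\lambda v$. The multiple is therefore $t_j$.

For $\zeta=(\xi,p_0)\in E^c$, the layer system has the solution
$$u=\xi,\qquad v=W_j\xi,\qquad p=p_0+\int_{-\infty}^x(a_j+b_jW_j)\xi .$$
Call it $Z_\zeta$ in the new coordinates. It tends to $\zeta$ at $-\infty$ and to $\Upsilon_j\zeta$ at $+\infty$.

By the Leibniz rule, $\mathcal Y\mathbf e\wedge Z_{\zeta_1}\wedge\dots\wedge Z_{\zeta_k}$ solves the equation with coefficient $\mathcal D_0+\mathcal C$. Its limits are $\mathbf e\wedge\zeta_1\wedge\dots\wedge\zeta_k$ and $t_j\mathbf e\wedge\Upsilon_j\zeta_1\wedge\dots\wedge\Upsilon_j\zeta_k$. This proves (10).

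**Step 4: the trace.** We use
$$\det(M_\varepsilon-\gamma)=\sum_i(-\gamma)^{2m+2n-i}\operatorname{tr}\Lambda^iM_\varepsilon.$$
Multiply the conclusions of Lemma 2 over the $N$ cells and use cyclicity of the trace. The space $\mathbf e\wedge\Lambda^kE^c$ has degree $n+k$, so
$$\widetilde E_\varepsilon=\sum_{k=0}^{2m}(-\gamma)^{n+2m-k}\operatorname{tr}_{\Lambda^kE^c}\big(\Sigma_N\,\Lambda\Phi_N\cdots\Sigma_1\,\Lambda\Phi_1\big)+O(\varepsilon).\tag{11}$$
The sum is analytic throughout $\Omega$, and by (10) it equals $E_0$. ∎

The bound on large eigenvalues is proved in §5.

### Proof of Corollary 1

Let $Z_\gamma$ be the zero set of $E_0(\cdot,\gamma)$ in $\mathcal O$. These sets have bounded cardinality and stay away from $\partial\mathcal O$. Weierstrass preparation and compactness give
$$|E_0(\lambda,\gamma)|\ge C^{-1}\min\{1,\operatorname{dist}(\lambda,Z_\gamma)\}^k\quad\text{on }\overline{\mathcal O}\times\Gamma.$$
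For large $C_1$ we thus have $|\widetilde E_\varepsilon-E_0|<|E_0|$ outside the discs of radius $C_1\varepsilon^{1/k}$ about $Z_\gamma$. Apply Rouché's theorem on each component of their union.

For optimality take $m=k$, $n=1$, $D_1=I$, $D_2=1$ and
$$F=-\varepsilon(I+A_\varepsilon)u,\qquad G=v-v^2,$$
where $A_\varepsilon$ is the companion matrix of $z^k-\varepsilon$. Let $U=0$, and let $V$ be the solution of minimal period $1/\varepsilon$ inside the homoclinic loop of $V''=V-V^2$. This example satisfies the hypotheses of [1].

The fast pulse is $\frac32\operatorname{sech}^2(x/2)$, with eigenvalues $5/4$, $0$ and $-3/4$. Also $E_s(\lambda,1)=(2-2\cosh\sqrt{\lambda-1})^k$. So $E_0(\cdot,1)$ has a $k$-fold zero at $1$. Constant $u$ and $v=0$ give the exact eigenvalues $1+\varepsilon^{1/k}e^{2\pi il/k}$, $0\le l<k$. The example also shows that the error in Theorem 1 cannot be $o(\varepsilon)$. ∎

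### Proof of Theorem 2

Let $\delta=\sqrt\varepsilon$. In (8) put $P=\delta\hat p$ and $\hat q=q-\delta D_2KD_1^{-1}P$. Up to a coefficient matrix of size $O(\varepsilon)$, we get
$$u'=\delta D_1^{-1}P,\quad P'=\delta\kappa u,\qquad\hat v'=D_2^{-1}\hat q,\quad\hat q'=(\bar d+\lambda)\hat v .$$
Diagonalize both pairs as before, using $S_s=(D_1^{-1}\kappa)^{1/2}$ for the first. By (5), the true system on $I_j$ has matrix
$$\operatorname{diag}(\delta S_s,-\delta S_s,S,-S)+\varepsilon B+C_j+O_{L^1}(\delta),$$
with $B$ bounded and analytic in $\lambda$. The $p$-equation has been multiplied by $\delta$, so the layer system now has $P'=0$. Step 3 therefore gives $\Sigma_j=t_jI$ on $\Lambda E^c$. By continuity this holds at the zeros of $t_j$ too.

Let $\Pi_0$ project onto the top exterior power of the $m+n$ unstable coordinates. Normalize by the trace of the unstable block of $\operatorname{diag}(\delta S_s,-\delta S_s,S,-S)+\varepsilon B$. Let $\Theta_\varepsilon^*$ be the integral of this trace over a period. Then $\Pi_0\mathcal B\Pi_0=0$.

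The evolution of $\mathcal D$ is a tensor product of a fast and a slow evolution. In the variable $\delta x$, the slow coefficient has derivative $O(\delta)$. Hence $Y_0=\Pi_0+O(e^{-\vartheta\delta(x-s)})$.

Lemma 2 now applies with $\Pi_0$, the previous $\mathcal D_0$, and the solution $\mathcal Y\Pi_0$. Each cell contributes $t_j\Pi_0+O(\delta)$. Taking the trace as in Step 4 proves the formula.

If $m=n=1$ and $\bar bg_u<0$, then (3) gives $(0,\infty)\subset\Omega'$. Since $v_j'$ changes sign, $L_j$ has a positive eigenvalue by Sturm–Liouville theory. It persists by Rouché's theorem. ∎

**Remark (the exact hypotheses of [1]).** Those hypotheses give (H), (C) and (P) with $N=1$ and $g=0$, apart from two points.

First, [1] assumes only that $H_1,H_2,G$ are $C^2$. Then (6), applied to their first derivatives, has right side $O(\min\{|w_j|,\varepsilon\langle x\rangle\})$. Since $\kappa=\varepsilon\partial_uH_1(u,0,\varepsilon)$ there, nothing else changes. Theorem 1 holds with error $O(\varepsilon|\log\varepsilon|^2)$.

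Second, [1] assumes no rate for $\varepsilon T\to\ell$. Our proof uses the true length. One may therefore form $E_0$ with that length, or add $|\varepsilon T-\ell|$ to the error.

## 5. An operator formulation

Assume (C) and $|\gamma|=1$. On pairs of functions satisfying $f(x+T)=\gamma f(x)$, define norms by integrating over one period:
$$\|(u,\hat v)\|_X=\int(|u|+|u_{yy}|)\,dy+\int(|\hat v|+|\hat v''|)\,dx,\qquad\|(f_1,f_2)\|_Y=\int|f_1|\,dy+\int|f_2|\,dx.$$
The $X$-norm controls the suprema of $u,u_y,\hat v,\hat v'$, uniformly in $\varepsilon$.

After the substitution $v=\hat v+Ku$, the linearization of (1) minus $\lambda$ becomes
$$\mathcal P(\lambda)\binom u{\hat v}=\binom{D_1u_{yy}-\lambda u-\varepsilon^{-1}(\tilde au+b_\varepsilon\hat v)}{D_2\hat v''-(d_\varepsilon+\lambda)\hat v-\tilde cu+D_2(Ku)''},$$
where $\tilde a=a_\varepsilon+b_\varepsilon K$ and $\tilde c=c_\varepsilon+(d_\varepsilon+\lambda)K$.

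The functions $\tilde a_j=a_j+b_jK_j$ and $\tilde c_j=c_j+(d_j+\lambda)K_j$ decay exponentially. Lemma 1 gives, on $I_j$,
$$\tilde a=\varepsilon Q(u_s,\lambda)+\tilde a_j+O(\varepsilon^2+\varepsilon\rho),\qquad\tilde c=\tilde c_j+O(\varepsilon^2+\varepsilon\rho).\tag{12}$$
It also shows that $K$ is bounded in $W^{2,1}(dy)$, so
$$\|(Ku)''\|_{L^1(dx)}=\varepsilon\|(Ku)_{yy}\|_{L^1(dy)}\le C\varepsilon\|u\|_{W^{2,1}(dy)}.\tag{13}$$
Thus $\mathcal P(\lambda):X\to Y$ is analytic near $0$ and bounded uniformly in $\varepsilon$. It is Fredholm of index zero.

**End of the proof of Theorem 1.** The bounds $\tilde a,\tilde c=O(\varepsilon+\rho)$ and (13) are uniform for large $|\lambda|$, because $K$ and its derivatives are $O(1/|\lambda|)$.

Let $\mathcal P(\lambda)(u,\hat v)=0$ with $|\arg\lambda|\le3\pi/4$ and $|\lambda|$ large. Put $A=\|u\|_\infty+\|\hat v\|_{L^1(dx)}$. The explicit Green's function of $D_1\partial_y^2-\lambda$ gives
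$$\|u\|_\infty\le C|\lambda|^{-1/2}A,\qquad\|u\|_{W^{2,1}(dy)}\le CA.$$
The Green's function of $D_2\partial_x^2-\lambda$ then gives $\|\hat v\|_{L^1}\le C|\lambda|^{-1}A$. Hence $A=0$ for large $|\lambda|$. ∎

## 6. The spectrum near the origin

We first reduce the problem to an $N\times N$ matrix at a fixed nonresonant $\gamma$. Polynomial interpolation in $\gamma$ then removes the nonresonance assumption.

Write $(L_j-\lambda)^{-1}=-\lambda^{-1}v_j'\langle\psi_j,\cdot\rangle+\mathcal R_j(\lambda)$, with $\mathcal R_j$ analytic at $0$. We have $W_j=K_j+(L_j-\lambda)^{-1}\tilde c_j$. Also $\int b_jv_j'=\int(F(u_j,v_j,0))'=0$. Therefore
$$J_j(\lambda)=\int\big(\tilde a_j+b_j\mathcal R_j(\lambda)\tilde c_j\big)\,dx\tag{14}$$
is analytic at $0$.

At $\lambda=0$ we have $\tilde c_j=c_j-L_jK_j$, so $\langle\psi_j,\tilde c_j\rangle=\mathfrak m_j$. Thus $\widehat W_j=\mathcal R_j(0)\tilde c_j$ is the unique exponentially decaying solution of
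$$L_j\widehat W_j=\tilde c_j-v_j'\mathfrak m_j,\qquad\langle\psi_j,\widehat W_j\rangle=0.\tag{15}$$

Let $\chi_j(y)=\chi(y-y_j)$, where $\chi$ is a fixed even cutoff with small support, equal to $1$ near $0$. Functions supported in one cell are extended using the multiplier $\gamma$. For $1\le j\le N$ put
$$e_j=\chi_j(U_y,w_y),\qquad\tau_j=(0,\chi_jw'),\qquad l_j(u,\hat v)=\langle\chi_j\psi_j,\hat v\rangle .$$

**Lemma 3.** *Fix $\gamma\in S^1$ with $E_s(0,\gamma)\ne0$. For small $\varepsilon$ and $|\lambda|$, the map*
$$(z,\beta)\mapsto\Big(\mathcal P(\lambda)z-\sum\beta_j\tau_j,\ l(z)\Big),\qquad X\times\mathbb C^N\to Y\times\mathbb C^N,$$
*has a uniformly bounded inverse.*

*Proof.* By a Neumann series and the Fredholm property, a uniform lower bound at $\lambda=0$ suffices. Suppose that along some sequence $\varepsilon\to0$ there are $z=(u,\hat v)$ and $\beta$ with $\|z\|_X+|\beta|=1$ whose images tend to zero. Pass to a subsequence on which $\beta$ converges, $u\to u_\infty$ locally uniformly in $y$, and $\hat v(x_j+\cdot)\to\hat v_j$ locally uniformly in $x$.

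The second equation gives $D_2\hat v''-\bar d\hat v=O(\rho)+o_{L^1}(1)$. The operator on the left has a uniform dichotomy on $\mathbb R$. Hence $|\hat v|\le C\rho+o_{L^1}(1)$, so no $L^1$ mass escapes from the pulses.

Put $\xi_j=u_\infty(y_j)$. In the limit, $L_j\hat v_j=\tilde c_j\xi_j+\beta_jv_j'$ and $\langle\psi_j,\hat v_j\rangle=0$. By (15), $\beta_j=-\mathfrak m_j\xi_j$ and $\hat v_j=\widehat W_j\xi_j$.

By (12) and (14), the first equation converges in distributions to
$$D_1\partial_y^2u_\infty=Q(u_s,0)u_\infty+\sum_jJ_j(0)\xi_j\,\delta_{y_j}.$$
Since $E_s(0,\gamma)\neq0$, this forces $u_\infty=0$. So $\beta$, $\|u\|_\infty$ and $\|\hat v\|_{L^1}$ tend to zero. The equations then give $\|z\|_X\to0$, a contradiction. ∎

**Lemma 4.** *For such $\gamma$ there is a matrix $B_\varepsilon(\lambda)$, analytic and uniformly bounded on a fixed disc about $0$, such that $E_\varepsilon(\cdot,\gamma)$ and $\det(\lambda-\varepsilon B_\varepsilon(\lambda))$ have the same zeros there, with multiplicity. Moreover,*
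$$B_\varepsilon(0)=\varepsilon^{\sigma-1}\big(\mathcal M(\gamma)+O(\varepsilon)\big).$$

*Proof.* **Step 1: reduction.** We have $\mathcal P(\lambda)e_j=f_j(\lambda)-(\lambda/\varepsilon)\tau_j$, where
$$f_j(\lambda)=\mathcal P(0)e_j+(\mathcal P(\lambda)-\mathcal P(0))(\chi_jU_y,0).$$
At $\lambda=0$, $e_j$ corresponds to $\chi_j(U_y,V_y)$ in the original variables. Since $(U_y,V_y)$ solves the linearized equation exactly, only commutators remain:
$$f_j(0)=\big(D_1[\partial_y^2,\chi_j]U_y,\ \varepsilon^2D_2[\partial_y^2,\chi_j]V_y\big)=\big(D_1[\partial_y^2,\chi_j]\partial_yu_s,\ 0\big)+O_Y(\varepsilon).\tag{16}$$
For the last equality, note that on the support of $\partial_y\chi_j$ Lemma 1 gives $D_1U_{yy}=h(u_s)+O(\varepsilon)$, $V_y=O(1)$ and $\varepsilon^2D_2V_{yy}=G=O(\varepsilon^2)$.

By (12) and (13), the second term of $f_j(\lambda)$ has norm at most $C(\|U_y\|_\infty+\varepsilon\|U_y\|_{W^{2,1}(dy)})$. This is bounded, because $\varepsilon D_1U_{yyy}=a_\varepsilon U_y+b_\varepsilon V_y$ is bounded in $L^1(dy)$.

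For $\alpha\in\mathbb C^N$, use Lemma 3 to solve
$$\mathcal P(\lambda)z_\alpha-\sum\beta_j\tau_j=-\sum\alpha_jf_j(\lambda),\qquad l(z_\alpha)=0,\tag{17}$$
and set $B_\varepsilon(\lambda)\alpha=\beta$.

Since $l_i(e_j)=\varepsilon^{-1}\delta_{ij}(1+O(\varepsilon))$, we have $X=\ker l\oplus\operatorname{span}(e_j)$. Compose $\mathcal P(\lambda)$ with the inverse of the isomorphism $\ker l\times\mathbb C^N\to Y$ from Lemma 3. The result is
$$z+\sum\alpha_je_j\ \mapsto\ \big(z-z_\alpha,\ (\lambda/\varepsilon-B_\varepsilon(\lambda))\alpha\big).$$
This map is triangular. Multiplicities of analytic Fredholm families are unchanged by invertible analytic factors [11]. The first assertion follows.

**Step 2: first order.** Let $\lambda=0$ and $|\alpha|=1$, and take $u^o,\xi_j,\eta_j$ from §2. The function $u^r=u^o-\sum\alpha_j\chi_j\partial_yu_s$ is continuous. Between the junctions it satisfies
$$D_1u^r_{yy}-Qu^r=-\sum\alpha_jD_1[\partial_y^2,\chi_j]\partial_yu_s .$$
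Define $k_j(x)$ by
$$D_1k_j''=(\tilde a_j+b_j\widehat W_j)\xi_j\quad(x\ne0),\qquad k_j(0)=0,\quad k_j'(\pm\infty)=0.$$
Then $k_j$ is bounded and $k_j'$ decays exponentially. By (14), the jump of $k_j'$ at $0$ cancels that of $u^r_y$ at $y_j$. Hence
$$z^{\rm app}=\Big(u^r+\varepsilon\sum\chi_jk_j,\ \sum\chi_j\widehat W_j\xi_j\Big)$$
is bounded in $X$.

By (12), (13), (15) and (16), $z^{\rm app}$ and $\beta_j^{\rm app}=-\mathfrak m_j\xi_j$ solve (17) up to $O(\varepsilon)$. Lemma 3 gives
$$z_\alpha=z^{\rm app}+O_X(\varepsilon),\qquad\beta_j=-\mathfrak m_j\xi_j+O(\varepsilon).\tag{18}$$
This settles the case $\sigma=1$.

**Step 3: second order for even pulses.** Work on a symmetric interval of length comparable to $1/\varepsilon$ on which $\chi_j=1$. All boundary terms below are exponentially small. Let $(u,v)$ be $z_\alpha$ in the original variables, and put $\Delta U=U-u_j$ and $\Delta V=V-v_j$. A dot denotes differentiation along the family of even pulses in direction $\xi_j$, extended complex linearly.

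Both $\dot v_j$ and $(K_j+\widehat W_j)\xi_j$ are bounded even solutions of $L_jv=c_j\xi_j$, so they agree. By (18) and Lemma 1,
$$u-\xi_j,\quad v-\dot v_j,\quad\Delta U,\quad\Delta V\ =\ O(\varepsilon\langle x\rangle).$$

Since $k_j'$ is odd, (18) gives $u_y(x)+u_y(-x)=2\eta_j+O(\varepsilon\langle x\rangle)$. Also $U'(0)=\varepsilon s_j+O(\varepsilon^2)$ and $D_1U''=\varepsilon F(u_j,v_j,0)+O(\varepsilon^2)$, whose leading term is even. Integrating, we find the odd parts:
$$u_{\rm odd}=\varepsilon x\eta_j+O(\varepsilon^2\langle x\rangle^2),\qquad(\Delta U)_{\rm odd}=\varepsilon xs_j+O(\varepsilon^2\langle x\rangle^2).\tag{19}$$

On this interval the second equation of (17) is $D_2v''-d_\varepsilon v-c_\varepsilon u=\beta_jw'$. Pair it with $\psi_j$ and expand, using the symmetry of the second derivatives of $G$:
$$\begin{aligned}-\beta_j(1+O(\varepsilon))&=\langle\psi_j,(d_\varepsilon-d_j)v+c_\varepsilon u\rangle+O(\varepsilon^2)\\&=\langle\psi_j,\ c_ju+\dot c_j\Delta U+\dot d_j\Delta V\rangle+O(\varepsilon^2).\end{aligned}$$
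The first-order terms from the explicit $\varepsilon$-dependence of $G$ are even, so $\psi_j$ annihilates them.

Differentiating the adjoint equation gives $L_j^{\mathsf T}\dot\psi_j=\dot d_j^{\mathsf T}\psi_j$. The profile equation gives
$$L_j\Delta V=c_j\Delta U+\varepsilon\,\partial_\varepsilon G(u_j,v_j,0)+O(\varepsilon^2\langle x\rangle^2).$$
Since $\dot\psi_j$ is odd,
$$\langle\psi_j,\dot d_j\Delta V\rangle=\langle\dot\psi_j,c_j\Delta U\rangle+O(\varepsilon^2).$$
We conclude that
$$-\beta_j(1+O(\varepsilon))=\int\psi_j^{\mathsf T}c_j\,u\,dx+\int(\dot\psi_j^{\mathsf T}c_j+\psi_j^{\mathsf T}\dot c_j)\,\Delta U\,dx+O(\varepsilon^2).$$
Both kernels are odd and decay exponentially. So (19) gives $\beta_j=-\varepsilon(\omega_j\eta_j+\dot\omega_js_j)+O(\varepsilon^2)$. ∎

### Proof of Theorem 3

Write $\widetilde E_\varepsilon=\sum_iA_i(\varepsilon,\gamma)\lambda^i$. Each $A_i$ is a polynomial in $\gamma$ of degree at most $2(m+n)$. By (14), $E_0$ is divisible by $\lambda^N$. Theorem 1 and Cauchy's estimates give, on a fixed disc,
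$$\sum_{i\ge N}A_i\lambda^i=E_0+O(\varepsilon|\lambda|^N).\tag{20}$$

Fix a nonresonant $\gamma\in S^1$. By Lemma 4, the quotient $\widetilde E_\varepsilon/\det(\lambda-\varepsilon B_\varepsilon)$ is analytic on a small fixed disc. On its boundary the denominator is $\lambda^N(1+O(\varepsilon))$. By the maximum principle, the quotient equals $\lambda^{-N}E_0+O(\varepsilon)$ throughout the disc.

Now put $\lambda=\varepsilon^\sigma\mu$ with $|\mu|=1$, and use $B_\varepsilon(\lambda)=B_\varepsilon(0)+O(|\lambda|)$. We obtain
$$\varepsilon^{-\sigma N}\widetilde E_\varepsilon(\varepsilon^\sigma\mu,\gamma)=(-\gamma)^nt_*E_s(0,\gamma)\det(\mu-\mathcal M(\gamma))+O(\varepsilon).\tag{21}$$
Cauchy's formula gives, for $1\le k\le N$,
$$\varepsilon^{-\sigma k}A_{N-k}(\varepsilon,\gamma)=(-\gamma)^nt_*q_k(\gamma)+O(\varepsilon).\tag{22}$$

The polynomial $E_s(0,\cdot)$ is monic, so only finitely many $\gamma$ are resonant. Apply (22) at $2(m+n)+1$ fixed nonresonant points of $S^1$. By Lagrange interpolation, its left side converges to a polynomial at rate $O(\varepsilon)$, uniformly on bounded sets.

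This polynomial agrees with the rational function $(-\gamma)^nt_*q_k$ at infinitely many points, hence identically. So (22) holds uniformly for all bounded $\gamma$. Adding (20) proves the theorem. ∎

### Proof of Corollary 2

By Theorem 1, for each $\gamma\in S^1$ the only possible eigenvalues with $\operatorname{Re}\lambda\ge0$ are the $N$ eigenvalues near zero. By Theorem 3, (21) holds uniformly for bounded $\mu$ and for $\gamma$ in a complex neighbourhood of $S^1$. So these eigenvalues, divided by $\varepsilon^\sigma$, converge uniformly to those of $\mathcal M(\gamma)$. This settles everything except the branch near $\mu=0$, $\nu=0$.

That branch $\mu_\varepsilon(\nu)$ is simple and analytic, and it equals $\mu_0+O(\varepsilon)$ on a fixed complex disc. Translation invariance gives $\mu_\varepsilon(0)=0$. The coefficients are real, so $\operatorname{Re}\mu_\varepsilon$ is even for real $\nu$. Cauchy's estimates now give $\operatorname{Re}\mu_\varepsilon=\operatorname{Re}\mu_0+O(\varepsilon\nu^2)$, which proves the claim. ∎

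### Proof of Corollary 3

By Theorem 1, $A_1=(-\gamma)^nt_*E_s(0,\gamma)+O(\varepsilon)$. So $A_1$ has a unique root $\gamma_\varepsilon$ near $\gamma_*$, and $\gamma_\varepsilon=\gamma_*+O(\varepsilon)$.

Reflection symmetry gives $E_\varepsilon(\lambda,\gamma)=\gamma^{2(m+n)}E_\varepsilon(\lambda,1/\gamma)$, and $A_1$ has real coefficients. Its roots near $S^1$ are therefore invariant under $\gamma\mapsto1/\bar\gamma$. Hence $|\gamma_\varepsilon|=1$.

Substitute $\lambda=\varepsilon\mu$ and $\gamma=\gamma_\varepsilon e^{i\varepsilon s}$ in $A_0+A_1\lambda+A_2\lambda^2+O(\lambda^3)$. Use (22) for $A_0$, and Theorem 1 for $\partial_\gamma A_1$ and $A_2$. ∎

## 7. Existence on a general background

As in [1], the spectral theorems take the pattern as given. The next result shows that patterns satisfying (P) exist for general $g$, with or without (C).

By (3), $\kappa$ always vanishes at $\lambda=\varepsilon=0$. So $E_s(0,\gamma)$ can be defined without (C), using $Q(\cdot,0)=Dh$ and (14). The proof of Lemma 3 at $\lambda=0$ is unchanged.

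**Proposition.** *Assume (H). Consider a singular pattern with $N=1$, $y_0=0$, and with $v_0$ and $u_s$ even. Suppose that $0$ is a simple zero of $t_0$, that $E_s(0,1)\ne0$, and that*
$$2D_1\partial_yu_s(0+)=\int_{\mathbb R}F(u_0,v_0,0)\,dx.$$
*Then for small $\varepsilon$ there is an even stationary solution of period $T=\ell/\varepsilon$ satisfying (P).*

*Proof.* Write the stationary equation in the variables $(U,w)$ as $\mathcal N(U,w)=0$. Here $\mathcal N$ maps the real even part of $X$ to that of $Y$, with $\gamma=1$.

Let $k$ solve $D_1k''=F(u_0,v_0,0)$ for $x\neq0$, with $k(0)=0$ and $k'(\pm\infty)=0$. Put $z^0=(u_s+\varepsilon\chi k,\ \chi w_0)$. The jump condition gives $z^0\in X$. This profile satisfies the estimates of Lemma 1, so (5) gives $\mathcal N(z^0)=O_Y(\varepsilon)$.

The derivative $D\mathcal N(z^0)$ is $\mathcal P(0)$ for this profile. The proof of Lemma 3 uses only those estimates, so it applies. Since $\tau_0$ is odd and $l_0$ vanishes on even functions, $D\mathcal N(z^0)$ is uniformly invertible on even functions.

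At $\lambda=0$, regard $\tilde a,\tilde c$ as functions of $(U,w,\varepsilon)$. They vanish at $w=\varepsilon=0$. So their $U$-derivatives are $O(\varepsilon+|w|)$, and their $w$-derivatives are bounded. Together with (13), this shows that $D\mathcal N$ varies by $O(\varepsilon)$ on any ball of radius $O(\varepsilon)$ about $z^0$.

The contraction principle gives a solution $z^0+O_X(\varepsilon)$. The $X$-norm controls $U,U_y,w,w'$ uniformly, so (P) follows. ∎
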